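\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbf F}
\newcommand{\Prob}{\mathbf P}
\newcommand{\M}{\mathcal M}
\newcommand{\bF}{\underline F}
\newcommand{\dcc}{\delta_{\mathrm{cc}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title[The sharp constant for conjugacy classes of derangements]{The sharp constant for conjugacy classes of derangements in finite groups of Lie type}
\author{Claude}
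\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a sufficiently large finite almost simple group of Lie type. We prove that, in every faithful transitive action of $G$, the proportion of conjugacy classes consisting of derangements exceeds
$\prod_{i\ge1}(1-3^{-i})^2(1+3^{-i})^{-4}=0.0523\ldots$.
This constant is best possible. Eberhard and Garzoni had obtained an unspecified positive constant for primitive actions. The proof rests on a limit law for the small elementary divisors of a random conjugacy class.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Sharp Boston--Shalev for conjugacy classes}

Let a finite group $G$ act transitively on a set $\Omega$ with $|\Omega|\ge2$. By a classical result of Jordan, $G$ contains a \emph{derangement}, that is, an element with no fixed point. Write $\dcc(G,\Omega)$ for the proportion of conjugacy classes of $G$ that consist of derangements. The following theorem answered a question of Guralnick and Zalesski.

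\begin{theorem}[Eberhard--Garzoni \cite{EG}]\label{t:EG}
There is an absolute constant $\epsilon>0$ such that $\dcc(G,\Omega)\ge\epsilon$ for every faithful primitive action of a finite almost simple group $G$ of Lie type.
\end{theorem}

No value of $\epsilon$ is given in \cite{EG}. We find the best value for large groups, and we remove the hypothesis of primitivity. Put
\[
 c=\prod_{i\ge1}\frac{(1-3^{-i})^2}{(1+3^{-i})^4}=0.0523\ldots.
\]

\begin{theorem}\label{t:main}
For all but finitely many almost simple groups $G$ of Lie type, every faithful transitive action of $G$ satisfies $\dcc(G,\Omega)>c$. This is false for any larger constant, even for simple groups acting primitively.
\end{theorem}

Only one family comes close to the bound. Note that $1/19=0.0526\ldots>c$.

\begin{theorem}\label{t:gap}
\leavevmode
\begin{enumerate}
\item If $\Omega_n$ is the set of $1$-spaces of $\F_3^{2n}$, then $\dcc(\PSp_{2n}(3),\Omega_n)$ tends to $c$, and it exceeds $c$ for all large $n$.
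\item Let $G$ be a sufficiently large almost simple group of Lie type, acting faithfully and transitively with point stabilizer $H$. Then $\dcc(G,\Omega)>1/19$, unless $G=\PSp_{2n}(3)$ and $H$ fixes a $1$-space.
\end{enumerate}
\end{theorem}

We do not determine the finite set of excluded groups, which may be empty. Applying Jordan's result to these groups gives the following.

\begin{corollary}
Theorem~\ref{t:EG} holds for all faithful transitive actions.
\end{corollary}

\subsection{Relation to Boston--Shalev for elements}

The Boston--Shalev conjecture states that the proportion of \emph{elements} of a transitive simple group that are derangements is bounded away from zero. It was proved by {\L}uczak--Pyber \cite{LuP} and Fulman--Guralnick \cite{FG03,FG12,FG17,FG18}, and Fulman and Guralnick obtain the bound $0.016$ for large groups. Burness and Fusari \cite{BF} found sharp constants for large alternating groups, for sporadic groups, and for primitive simple groups with soluble stabilizers. For conjugacy classes we know of no earlier explicit bound valid for all large groups of Lie type.

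In bounded rank the two problems are close, and we follow the strategy of \cite{FG03}, which passes to the Weyl group. In large rank over a small field they are far apart. For instance, about $95\%$ of the classes of $\Sp_{2n}(3)$ have an eigenvalue $\pm1$. For subspace actions, the argument of \cite{EG} counts only semisimple classes. This loses a constant factor, so here we must work with all classes.

\subsection{Anatomy of a random conjugacy class}

By work of Wall \cite{W} and Macdonald \cite{Mac}, a class of a classical group is described by a sequence of polynomials together with its part at the eigenvalues $\pm1$. We show that the small constituents of a random class are asymptotically independent, uniformly in the field size. An element cannot fix a subspace if its small constituents are too few to fill it. A monotonicity property (Lemma~\ref{l:mono}) bounds the probability of this event for all dimensions at once, leaving a short list of cases over $\F_2$ and $\F_3$.

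For the other maximal subgroups we use the estimates of \cite{EG}, which Lemma~\ref{l:transfer} carries from semisimple classes to all classes. Our sieve is adapted from \cite[\S2.6]{EG}, and the substitution $X+1/X$ is also used there. The generating functions for class numbers come from \cite{W,FG12}. The limit in Theorem~\ref{t:gap}(1) follows easily from them, and the main work is to show that no other family does worse.

\subsection{Notation}

We write $k(G)$ for the number of conjugacy classes of $G$, and $x\ll y$ for $x=O(y)$. Throughout, $G$ is almost simple with socle $S$ of Lie type, and $\Omega=G/H$ with $S\not\le H$. We put
\[
 t=1/q,\qquad P(z)=\prod_{i\ge1}(1-z^i)^{-1}.
\]
In Sections~\ref{s:anatomy}, \ref{s:prelim} and \ref{s:large}, asymptotic statements refer to $n\to\infty$ and are uniform in $q$. We use the following values, truncated to five places.
\[
\begin{array}{c|cccccccc}
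m&2&3&4&5&8&9&16&27\\\hline
P(1/m)^{-1}&.28878&.56012&.68853&.76033&.85940&.87656&.93359&.96159
\end{array}
\]

\section{Anatomy of sequences of polynomials}\label{s:anatomy}

For monic $F$ with $F(0)\ne0$, let $F^*$ and $F^\dagger$ be the monic polynomials obtained by applying $x\mapsto x^{-1}$ and $x\mapsto x^{-q}$ to the roots. We consider four monoids $\M$ of monic polynomials, each with a homomorphism $\chi$ onto an abelian group $A$.
\[
\begin{array}{c|l|l|c|c}
&\M&\chi(F)&|A|&\zeta(z)\\\hline
\text{(a)}&F\in\F_q[X],\ F(0)\ne0&(-1)^{\deg F}F(0)&q-1&1-z\\
\text{(b)}&F\in\F_{q^2}[X],\ F=F^\dagger&(-1)^{\deg F}F(0)&q+1&1+z\\
\text{(c)}&F\in\F_q[X],\ F(0)\ne0,\ q\text{ even}&\Tr_{\F_q/\F_2}(F'(0)/F(0))&2&1-z\\
\text{(d)}&F\in\F_q[X],\ F(\pm2)\ne0,\ q\text{ odd}&(F(2),F(-2))\text{ mod squares}&4&(1-z)^2
\end{array}
\]
Each $\M$ is a free commutative monoid, and we call its generators \emph{primes}. Counting coefficients shows that $\sum_{F\in\M}z^{\deg F}=\zeta(z)/(1-qz)$ and
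\begin{equation}\label{e:fibre}
 \#\{F\in\M:\deg F=m,\ \chi(F)=a\}=\zeta(t)q^m/|A|\qquad(m\ge2,\ a\in A).
\end{equation}
Let $N_d$ be the number of primes of degree $d$. In the four cases $N_1=q-1,\ q+1,\ q-1,\ q-2$. Comparing Euler products, for $d\ge2$ we see that $N_d$ is the number of monic irreducibles of degree $d$ over $\F_q$, except that in case (b) $N_2$ is smaller by one. In particular $N_d\le(q^d-q)/d$ for $d\ge2$.

\subsection{A limit law}

A \emph{sequence} is a tuple $\bF=(F_1,F_2,\dots)$ of elements of $\M$, almost all equal to $1$. Its degree and its value $\chi(\bF)$ are those of $\prod_iF_i^i$. Its \emph{tail} is $(1,F_2,F_3,\dots)$. Let $\mathcal F(n,a)$ be the set of sequences of degree $n$ with $\chi(\bF)=a$, and put
\[
 \rho=\zeta(t)\prod_{i\ge2}\frac{\zeta(t^i)}{1-qt^i}\asymp1 .
\]
For primes $\phi$ and $i\ge1$, let $\xi_{\phi,i}$ be independent random variables with $\Prob(\xi_{\phi,i}\ge j)=t^{ij\deg\phi}$ for $j=0,1,2,\dots$.

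\begin{proposition}\label{p:law}
\leavevmode
\begin{enumerate}
\item There are $O(q^{2m/3})$ tails of degree $m$, and $|\mathcal F(n,a)|=\rho q^n/|A|+O(q^{2n/3+1})$.
\item Fix $k$, and let $\bF\in\mathcal F(n,a)$ be uniformly random. The joint law of the multiplicities of $\phi$ in $F_i$, for $\deg\phi\le k$ and $i\ge1$, is at total variation distance $o(1)$ from that of the $\xi_{\phi,i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The generating function $\prod_{i\ge2}\zeta(z^i)/(1-qz^i)$ for tails is absolutely bounded at $z=q^{-2/3}$, which gives the first claim. By \eqref{e:fibre}, a tail of degree $m\le n-2$ has exactly $\zeta(t)q^{n-m}/|A|$ completions in $\mathcal F(n,a)$. A tail of degree $n-1$ or $n$ has $O(q)$ completions. Now sum over tails.

(2) By (1), a given tail of degree $m\le n/2$ occurs with probability $(1+o(1))\zeta(t)t^m/\rho$, and these tails carry probability $1-o(1)$. The number $\zeta(t)t^m/\rho$ is the probability of the same tail under the law of $(\xi_{\phi,i})_{i\ge2}$.

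Condition on such a tail. By \eqref{e:fibre}, $\Prob(h\mid F_1)=t^{\deg h}$ for all $h\in\M$ of degree at most $n/2-2$. Let $h$ be a product of primes of degree at most $k$, with $\deg h\le n/4$. Put $J=\lfloor n/5k\rfloor$ and $\lambda=\sum_{\deg\phi\le k}t^{\deg\phi}=O_k(1)$. By the Bonferroni inequalities at depth $J$, the probability that $h\mid F_1$ and $F_1/h$ has no prime factor of degree at most $k$ is
\[
 t^{\deg h}\Big(\prod_{\deg\phi\le k}(1-t^{\deg\phi})+O(\lambda^J/J!)\Big).
\]
The product is at least $e^{-2\lambda}$. So this probability is $1+o(1)$ times the probability that $\prod_{\deg\phi\le k}\phi^{\xi_{\phi,1}}=h$. The latter random polynomial has expected degree $O(k)$, so the $h$ considered carry probability $1-o(1)$.
\end{proof}

\subsection{Sequences with few small factors}

Define
\[
 T_k=\sum_{\deg\phi\le k,\ i\ge1}i\,\xi_{\phi,i}\deg\phi,\qquad
 T_k'=\sum_{i\deg\phi\le k}i\,\xi_{\phi,i}\deg\phi ,
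\]
and
\[
 \Pi_k=\Prob(T_k=0)=\prod_{d\le k}P(t^d)^{-N_d},\qquad
 \Pi'_k=\Prob(T'_k=0)=\prod_{id\le k}(1-t^{id})^{N_d}.
\]
Let $g_mq^m$ be the number of sequences of degree $m$. Then
\begin{equation}\label{e:small}
 \Prob(T_k=m)=\Pi_kg_m,\qquad \Prob(T'_k=m)=\Pi'_kg_m\qquad(0\le m\le k).
\end{equation}
Counting only sequences with trivial tail shows that $g_m$ is at least the coefficient of $z^m$ in $\zeta(tz)/(1-z)$.

\begin{lemma}\label{l:mono}
For $-1<\beta\le1/2$, the quantity $(k+\beta)\Pi_k$ is nondecreasing in $k\ge1$.
\end{lemma}

\begin{proof}
For $0<x<1/2$ we have
\begin{equation}\label{e:logP}
 \log P(x)=\sum_{j\ge1}\frac{x^j}{j(1-x^j)}\le\frac{x}{(1-x)^2}\le\frac x{1-2x}.
\end{equation}
Hence, for $k\ge2$,
\[
 \log\frac{\Pi_{k-1}}{\Pi_k}\le\frac{q^k-q}{k(q^k-2)}\le\frac1k\le\log\frac{k+1/2}{k-1/2}\le\log\frac{k+\beta}{k-1+\beta}.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:pk}
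Let $k\ge1$ and $p_k=\Prob(T_k<k)$.
\begin{enumerate}
\item In cases \textup{(a)} and \textup{(c)}, $p_k>0.288(1-t)$.
\item In case \textup{(b)}, $p_k>0.06$ unless $(q,k)=(2,1)$.
\item In case \textup{(d)}, $p_k>0.42$ if $q=5$, and $p_k>0.36$ if $q\ge7$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use \eqref{e:small} and Lemma~\ref{l:mono}. The sum $(q-1)\log P(t)=\sum_j\frac{q-1}{j(q^j-1)}$ decreases with $q$, so $P(t)^{1-q}>0.288$.

(1) Here $\sum_{m<k}g_m\ge(1-t)k$, so $p_k\ge(1-t)\Pi_1=(1-t)P(t)^{1-q}$.

(2) Here $\sum_{m<k}g_m\ge(1+t)k-t$. If $q\ge3$ then $p_k\ge\Pi_1>0.288P(1/3)^{-2}>0.09$. If $q=2$ and $k\ge2$ then $p_k\ge\frac52\Pi_2=\frac52P(1/2)^{-3}>0.06$.

(3) Here $\sum_{m<k}g_m\ge(1-t)^2(k+\frac2{q-1})$. So $p_k\ge(1-t^2)P(t)^{2-q}$ for $q\ge5$. This exceeds $0.42$ when $q=5$. By \eqref{e:logP} it is at least $48/(49e)>0.36$ when $q\ge7$.
\end{proof}

\section{Preliminaries for classical groups}\label{s:prelim}

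\subsection{Definitions}

Let $n$ be large, and let $I$ be one of
\[
 \GL_n(q),\quad\GU_n(q),\quad\Sp_{2n}(q),\quad\Or^\pm_{2n}(q),\quad\SO_{2n+1}(q)\ \ (q\text{ odd}),
\]
with natural module $V$ and centre $Z$. Let $S$ be the corresponding simple group. Then $\Aut(S)$ is induced by the semisimilarities of $V$, together with the inverse-transpose map in the linear case \cite[Chapter~2]{KL}.

Let $N$ consist of the elements of $G$ induced by linear similarities. Put $N_0=G\cap(I/Z)$, and let $\Gamma$ be the preimage of $N_0$ in $I$. Both $N$ and $N_0$ are normal in $G$. They are equal unless $q$ is odd and $V$ is symplectic or orthogonal of even dimension, in which case $|N:N_0|\le2$. We use the monoid (a) for linear groups, (b) for unitary groups, and (c) or (d) otherwise.

\subsection{Conjugacy classes and polynomials}

Let $g\in I$. In the symplectic and orthogonal cases write $V=V_0\perp V_1$, where $V_0$ is the sum of the generalized eigenspaces for $\pm1$. In the other cases put $V_0=0$ and $V_1=V$. The \emph{exceptional part} $u$ of $g$ is the isometry class of the pair $(V_0,g|_{V_0})$. Put $\dim u=\dim V_0$ and $|u|=\lfloor\frac12\dim u\rfloor$. We write $u=0$ if $V_0=0$.

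Let $f_i$ be the product of the irreducibles $\psi$, each taken as often as $\psi^i$ occurs as an elementary divisor of $g|_{V_1}$. In the linear and unitary cases put $F_i=f_i$. Otherwise define $F_i\in\M$ by $f_i=\widehat{F_i}$, where $\widehat F(X)=X^{\deg F}F(X+1/X)$.

By Wall's classification \cite{W}, the map $g\mapsto(u,\bF)$ identifies the classes of $I$ with the pairs satisfying $|u|+\deg\bF=n$. In the orthogonal case there is one more condition: $\bF$ determines the sign of $V_1$, and $V_0\perp V_1$ must be isometric to $V$. For $\SO_{2n+1}(q)$ we allow only those $u$ of odd dimension and determinant $1$.

The sign of $V_1$ is $(-1)^j$, where $j$ counts, with multiplicity, the prime factors $\phi$ of $F=\prod F_i^i$ for which $\widehat\phi$ is irreducible. If $y$ is a root of $\phi$, then $\widehat\phi$ is reducible exactly when $X^2-yX+1$ splits over $\F_q(y)$. This means that $y^2-4$ is a square if $q$ is odd, and that $1/y$ has absolute trace zero if $q$ is even. So $V_1$ has plus type exactly when $F(2)F(-2)$ is a square, respectively $\chi(F)=0$ (compare \cite{AV}). For $q$ odd, Zassenhaus's formula \cite{Z} gives the spinor norm of $g|_{V_1}$ as $\det((1+g|_{V_1})/2)$, which is $(-1)^{\deg F}F(-2)$ modulo squares.

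In the orthogonal case, the determinant of $g$ (for $q$ even, its Dickson invariant) depends only on $u$. Call $u$ \emph{admissible} if this invariant is attained on $\Gamma$. In the other cases every $u$ is admissible. It follows that, for admissible $u$, the $I$-classes in $\Gamma$ with exceptional part $u$ correspond to
\[
 \bigcup_{a\in A_u}\mathcal F(n-|u|,a),
\]
for a nonempty set $A_u\subseteq A$ whose size does not depend on $u$. Put $\nu=\rho q^n|A_u|/|A|$. By Proposition~\ref{p:law}, the number of these classes is
\begin{equation}\label{e:count}
 \nu t^{|u|}+O(q^{2(n-|u|)/3+1}).
\end{equation}

We also need to know when an $I$-class splits in $\Gamma$. Suppose that $F_1\ne1$. A prime factor of $F_1$ gives a summand of $V$ on which the centralizer of $g$ is a maximal torus. The determinant (linear and unitary cases) or the spinor norm (orthogonal case, $q$ odd) is surjective on this torus. Also, in the orthogonal case, the centralizer of $g|_{V_1}$ lies in the identity component of the orthogonal group of $V_1$.

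Hence a class with $F_1\ne1$ splits only if $I=\Or^\pm_{2n}(q)$ and $\Gamma$ lies in the identity component. It then splits exactly when the centralizer of $u$ lies in the identity component, and it splits into two classes. We call such $u$ \emph{split}. In particular $u=0$ is split.

\subsection{Counting exceptional parts}

First let $q$ be odd. A unipotent class of a symplectic (respectively orthogonal) group is given by a partition in which the odd (respectively even) parts have even multiplicity, with a sign attached to each part size of the other parity \cite{W}. The sign is the discriminant of a form on the multiplicity space. An exceptional part is a pair of such data, one for each of the eigenvalues $\pm1$.

Call $u$ \emph{stable} if it is unchanged when the form is multiplied by a nonsquare. This holds exactly when every signed part size has even multiplicity. An orthogonal $u$ is split exactly when it has no odd parts.

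Let $z$ mark half the dimension. In the symplectic case, all unipotent classes and the stable ones are counted by
\[
 U(z)=P(z)\prod_{i\ge1}(1+z^i)^2,\qquad U_*(z)=P(z)\prod_{i\ge1}(1+z^{2i}).
\]
In the orthogonal case they are counted by
\[
 R(z)=P(z)\prod_{i\ge1}(1+z^{i-1/2})^2,\qquad R_*(z)=P(z)\prod_{i\ge1}(1+z^{2i-1}),
\]
and the split ones by $P(z^2)$. Write $R=R_++R_-$, separating even from odd dimension. The first terms are
\begin{gather*}
 U=1+3z+7z^2+\cdots,\quad U_*=1+z+3z^2+\cdots,\quad R_*=1+2z+3z^2+\cdots,\\
 R_+=1+2z+7z^2+\cdots,\quad R_-=z^{1/2}(2+4z+10z^2+\cdots).
\end{gather*}
At $z=1/3$ these five series have the values $4.372\ldots$, $2.011\ldots$, $2.4800\ldots$, $3.896\ldots$ and $3.725\ldots$, in the order displayed.

Now let $q$ be even. Generating functions for $k(\Sp_{2n}(q))$, $\sum_\pm k(\Or^\pm_{2n}(q))$ and $\sum_\pm k(\Omega^\pm_{2n}(q))$ are given in \cite[\S3]{FG12}; see also \cite[Theorem~2.5]{FST} for the splitting. Dividing by the series $\prod_i(1-z^i)/(1-qz^i)$ for sequences leaves the series for exceptional parts:
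\begin{align*}
 U_{\Sp}(z)&=P(z)^2\prod_{i\ge1}\frac{1-z^{4i}}{1-z^{4i-2}}=1+2z+6z^2+12z^3+\cdots,\\
 U_{\Or}(z)&=P(z)\prod_{i\ge1}(1+z^i)(1+z^{2i-1})^2=1+4z+9z^2+20z^3+\cdots,\\
 U_{\Omega}(z)&=\tfrac12U_{\Or}(z)+\tfrac32P(z^2)=2+2z+6z^2+10z^3+\cdots.
\end{align*}
The last series counts the $u$ admissible for $\Omega^\pm_{2n}(q)$, with the split ones counted twice.

Define a \emph{weight} $w(u)$ as follows. If $u$ is not admissible then $w(u)=0$. Otherwise $w(u)=1$, with two exceptions:
\begin{itemize}
\item $w(u)=2$ if $q$ is even, $\Gamma=\Omega^\pm_{2n}(q)$ and $u$ is split;
\item $w(u)=1/2$ if $q$ is odd, $\dim V$ is even and $u$ is not stable.
\end{itemize}
The \emph{mass} of a set of exceptional parts is the sum of $w(u)t^{|u|}$ over the set.

Finally, put $K=1$ in the linear and unitary cases, and otherwise define $K$ by the tables below. All series are evaluated at $t$, and $\mu(x,y)=\max\{x,(x+3y)/2\}$.
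\[
\begin{array}{l|l|c}
q\text{ odd}&K&\text{upper bound for }q=3\\\hline
\Sp_{2n},\ N=N_0&U^2&19.2\\
\Sp_{2n},\ N\ne N_0&(U^2+3U_*^2)/2&15.7\\
\SO_{2n+1}&t^{-1/2}R_+R_-&25.2\\
\Or^\pm_{2n},\ \Gamma\not\le\SO&\mu(R_+^2+R_-^2,\ R_*^2)&29.1\\
\Or^\pm_{2n},\ \Gamma\le\SO&\mu(R_+^2+P(t^2)^2,\ R_*^2+P(t^2)^2)&19.5
\end{array}
\]
\[
\begin{array}{l|ccc}
q\text{ even}&\Gamma=\Sp_{2n}&\Gamma=\Or^\pm_{2n}&\Gamma=\Omega^\pm_{2n}\\\hline
K&U_{\Sp}&U_{\Or}&U_\Omega\\
\text{upper bound for }q=2&15.2&25.6&15
\end{array}
\]
Each expression increases with $t$. Evaluating at $q=4,5,7$, where the last entry of the relevant table is the largest, gives
\begin{equation}\label{e:K}
 K<3.2\ \ (q\ge4\text{ even}),\qquad K<7.8\ \ (q=5),\qquad K<6.1\ \ (q\ge7\text{ odd}).
\end{equation}

\subsection{Passing to almost simple groups}

\begin{lemma}\label{l:transfer}
Let $0<\eta\le1$, and let $\mathcal X$ be a set of at most $\eta\nu$ polynomials. The number of $I$-classes in $\Gamma$ with characteristic polynomial in $\mathcal X$ is $O(\eta^{1/3}\nu+q^{2n/3+1})$.
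\end{lemma}

\begin{proof}
The series for exceptional parts converge at $2^{-2/3}$. So, as in Proposition~\ref{p:law}(1), there are $O(q^{2m/3})$ pairs $(u,\text{tail})$ of total size $m$. Choose $J$ with $q^J\le\eta^{-1}<q^{J+1}$. The pair and the characteristic polynomial together determine the class, so the pairs with $m\le J$ contribute $O(\eta\nu q^{2J/3})$. By \eqref{e:fibre}, there are $O(\nu q^{-(J+1)/3}+q^{2n/3+1})$ classes in all with $m>J$.
\end{proof}

Let $D$ be the number of conjugacy classes of $N$ that consist of derangements on $\Omega$.

\begin{lemma}\label{l:GN}
We have $\nu/|Z|\ll k(N)\le(K+o(1))\nu/|Z|$ and $\dcc(G,\Omega)\ge D/k(N)-o(1)$.
\end{lemma}

\begin{proof}
Call $g\in\Gamma$ \emph{special} if one of the following holds:
\begin{itemize}
\item $F_1=1$;
\item $g$ and $\lambda g$ have the same characteristic polynomial for some $1\ne\lambda\in Z$;
\item $g^a$ and $\lambda g$ have the same characteristic polynomial for some $a\in G\smallsetminus N$ and $\lambda\in Z$.
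\end{itemize}
Write the characteristic polynomial as $\sum c_iX^{d-i}$. In the last two cases one of the systems
\[
 c_i=\lambda^ic_i\ \ (\lambda\ne1),\qquad c_i^\alpha=\lambda^ic_i\ \ (\alpha\ne1),\qquad (c_{d-i}/c_d)^\alpha=\lambda^ic_i
\]
holds. Here $\alpha$ is a field automorphism, and the third system arises only in the linear case. The first system makes at least half of the coefficients vanish, up to $O(1)$. The second confines each $c_i$ to a line over a proper subfield. The third determines half of the coefficients from the others. In the presence of a form the polynomial is already determined by its first half and its constant term. So only $q^{n/2+O(1)}$ polynomials occur.

By Lemma~\ref{l:transfer} and its proof, the special elements fill at most $q^{5n/6+O(1)}$ classes of $\Gamma$. This is negligible, as $\nu\gg q^{n-1}$. On the other classes $Z$ acts semiregularly, and the splitting rule above applies. Summing \eqref{e:count} over $u$ now gives the estimates for $k(N)$ when $N=N_0$.

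If $|N:N_0|=2$ then $k(N)=(k(N_0)+3k_*)/2$, where $k_*$ is the number of $N$-invariant classes of $N_0$. An invariant class that is not special lifts to two invariant classes of $\Gamma$, and their exceptional parts are stable. This gives the remaining entries for $K$.

For the last claim, let $a\in G\smallsetminus N$. Then $\sum_{x\in Sa}|C_S(x)|$ equals $|S|$ times the number of $a$-invariant classes of $S$, and these classes lift to special elements. Since $|G:S|\le q^{O(1)}$, counting commuting pairs gives
\[
 |G|k(G)\le|N|k(N)+|S|q^{5n/6+O(1)}.
\]
Thus $|G:N|k(G)\le(1+o(1))k(N)$. On the other hand, $G$ has at least $D/|G:N|$ classes of derangements.
\end{proof}

\begin{proposition}\label{p:lower}
Fix $k$. For each $u$ let $E_u$ be a condition, possibly never satisfied, on the multiplicities of $\phi$ in $F_i$ for $\deg\phi\le k$. Suppose that every element of $\Gamma$ with exceptional part $u$ that satisfies $E_u$ is a derangement. Then
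\[
 \dcc(G,\Omega)\ge\frac1K\sum_uw(u)t^{|u|}\,\Prob(\xi\text{ satisfies }E_u)-o(1).
\]
If $I$ is symplectic and $q$ is even, we may also prescribe $\chi(\bF)$ for each $u$, at the cost of a factor $1/2$.
\end{proposition}

\begin{proof}
The sum converges uniformly in $q$, so we may assume that $|u|$ is bounded. By \eqref{e:count} and Proposition~\ref{p:law}(2), an admissible $u$ supplies $\nu t^{|u|}\Prob(E_u)+o(\nu)$ $I$-classes of derangements, or half as many if $\chi$ is prescribed.

An $I$-class with $w(u)=2$ contains two classes of $\Gamma$. Similarities fuse $I$-classes at most in pairs, and only when $w(u)=1/2$. Passing to the quotient by $Z$ loses a factor of at most $|Z|$. So $|Z|D$ is at least the total weight of our classes. Now apply Lemma~\ref{l:GN}.
\end{proof}

\section{Bounded rank}

\subsection{Cosets of reflection subgroups}

Let $\Phi$ be an irreducible root system with Weyl group $W$. Identify each root with its direction, and let $\widehat W$ be the group of isometries that permute these directions. Thus $\widehat W$ includes the symmetries of $B_2$, $G_2$ and $F_4$ that exchange long and short roots. A \emph{subsystem} is a subset $\Psi$ closed under its own reflections. We write $W_\Psi$ for the group that these reflections generate.

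\begin{lemma}\label{l:weyl}
Let $\Psi\ne\Phi$ be a subsystem stabilized by $\gamma\in\widehat W$. At least $1/16$ of the elements of $W\gamma$ are not $\widehat W$-conjugate into $W_\Psi\gamma$.
\end{lemma}

\begin{proof}
Call such elements \emph{free}. If $\Psi$ is empty, the determinant shows that at least half of the elements are free. So assume that $\Psi$ is nonempty.

\textbf{Case 1:} $\Phi$ is $A_{m-1}$, or $B_m$ or $C_m$ with $m\ge3$, or $D_m$ with $m\ge5$, or $D_4$ with $\gamma$ of order $2$ modulo $W$. In type $A$ we may assume that $\gamma\in W$, after multiplying by $-1$. In the other types, all relevant conjugations take place in $W(B_m)$. Project to $S_m$. The image of $W_\Psi$ is a Young subgroup, and $\gamma$ permutes its blocks.

Suppose that there are at least two blocks. If $\gamma$ permutes them transitively, every element whose image has a fixed point is free, and this is at least half of all elements. Otherwise there is $0<j<m$ such that every element of $W_\Psi\gamma$ fixes a $j$-set. By Dixon \cite{D}, at least $1/3$ of $S_m$ fixes no $j$-set.

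Suppose that there is one block. Up to conjugacy in $W(B_m)$, either $W_\Psi=W(D_m)<W=W(B_m)$ or $W_\Psi=S_m$. In the first case half of the elements are free. In the second case $W_\Psi\gamma$ is $S_m$ or $-S_m$, so the sign of each cycle is determined by its length. This fails for at least half of the elements above any permutation with two or more cycles. So the proportion of free elements is at least $(1-1/m)/2\ge1/3$.

\textbf{Case 2:} the remaining cases with $\gamma\in\pm W$. We may assume that $\gamma\in W$. We use Springer's regular elements \cite[\S\S4--5]{Spr}. When regular elements of order $d$ exist, they form one class, all their orbits on $\Phi$ have length $d$, and their centralizer order is the product of the degrees of $W$ divisible by $d$. If none of them stabilizes $\Psi$ then they are all free, and so are their negatives if $-1\in W$. This would give the following proportions of free elements.
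\[
\begin{array}{c|ccccccc}
\Phi&B_2&G_2&D_4&F_4&E_6&E_7&E_8\\\hline
d&4&6&4,\ 6&8,\ 12&8,\ 9&7,\ 9&15\\
\text{proportion}&\frac14&\frac16&\frac1{16},\ \frac16&\frac18,\ \frac1{12}&\frac18,\ \frac19&\frac17,\ \frac19&\frac1{15}
\end{array}
\]
So assume that $\Psi$ is stabilized by a regular element of each listed order.

For $E_6$ and $E_7$, the even number $|\Psi|$ is then divisible by $72$ or $126$ respectively, so $\Psi=\Phi$, a contradiction. For $D_4$ we get $|\Psi|=12$, so $\Psi=A_3$. But the regular element of order $4$ has characteristic polynomial $(X^2+1)^2$ and fixes no $3$-space.

For $E_8$ the element has the $15$th cyclotomic polynomial as characteristic polynomial, so it is irreducible over $\mathbf Q$. Hence $\Psi$ has rank $8$ and its components are permuted transitively. Their number divides both $8$ and $15$, so $\Psi$ is $A_8$ or $D_8$. Neither has an automorphism with this characteristic polynomial.

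For $B_2$, $G_2$ and $F_4$ we find that $\Psi$ consists of all roots of one length. Then one coordinate of the abelianization $W\to\{\pm1\}^2$ is constant on $W_\Psi\gamma$. As $\widehat W$ permutes the two coordinates, at least $1/4$ of the elements are free.

\textbf{Case 3:} ${}^3D_4$, ${}^2B_2$, ${}^2G_2$, ${}^2F_4$. The twisted Coxeter elements form a proportion $\frac14,\frac14,\frac16,\frac1{12}$ of $W\gamma$, respectively \cite[\S7]{Spr}. We claim that none of them stabilizes $\Psi$.

An automorphism of $D_4$ with characteristic polynomial $X^4-X^2+1$ has orbits of length $12$ on the roots and is irreducible over $\mathbf Q$. So it stabilizes no proper nonempty subsystem. This settles ${}^3D_4$. In the other cases the square of a twisted Coxeter element is a Coxeter element. A subsystem stable under it contains all or none of the long roots. (For $F_4$, apply the previous remark to the long roots.) Since the twisted element exchanges long and short roots, the claim follows.
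\end{proof}

\subsection{Groups of bounded rank}

\begin{proposition}\label{p:bounded}
If $S$ has bounded rank and $|S|\to\infty$, then $\dcc(G,\Omega)\ge1/16-o(1)$.
\end{proposition}

\begin{proof}
Write $S=(X_\sigma)'$, with $X$ adjoint simple of rank $r$ and $\sigma$ a Steinberg endomorphism. Let $q$ be the absolute value of the eigenvalues of $\sigma$ on the character group of a stable maximal torus. Implied constants may depend on $r$. In this proof put $N=G\cap X_\sigma$, so that $|G:N|\ll\log q$. By \cite[Theorem~5.4]{EG}, $k(G)=k(N)/|G:N|+O(q^{r-1/2})$. Since $k(N)\asymp q^r$, it suffices to show that a proportion $1/16-o(1)$ of the classes of $N$ meet no $G$-conjugate of $H_0=H\cap N$.

We start with a remark. Let $Y\le X$ be a closed subgroup defined by equations of bounded degree in the adjoint representation. Each power of $\sigma$ is a standard Frobenius map composed with one of boundedly many maps of bounded degree. So $\bigcap_{i\ge0}\sigma^{-i}(Y)$ is also defined by equations of bounded degree. It is $\sigma$-stable, it contains $Y\cap X_\sigma$, and by B\'ezout's theorem it has boundedly many components.

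By Larsen--Pink \cite[Theorem~0.5]{LP}, a finite subgroup of $X$ either lies between $(X_\tau)'$ and $X_\tau$ for a Steinberg endomorphism $\tau$, or lies in a proper closed subgroup defined by equations of bounded degree. (A similar use of this theorem appears in \cite{BGGT}.)

Suppose that the first alternative holds for $H_0$. Then $k(H_0)\ll|H_0|^{r/\dim X}$. Proper subgroups of $S$ have index $\gg q$ by \cite{LS}, so $|H_0|\ll q^{\dim X-1}$. Hence $|G:N|k(H_0)=o(q^r)$ and we are done. We may therefore assume that $H_0\le Y<X$, where $Y$ is closed and $\sigma$-stable and $|Y:Y^\circ|$ divides a bounded integer $e$.

Call $x\in X_\sigma$ \emph{generic} if $C_X(x^e)$ is a maximal torus $T_x$. Then $C_X(x)=T_x$ too. The \emph{type} of $x$ is the $W$-class in the coset $W\sigma\subseteq\widehat W$ that parametrizes $T_x$; see \cite[\S25]{MT}.

Let $T$ be a $\sigma$-stable maximal torus. An element $x\in T_\sigma$ is generic unless $x^e$ is fixed by a nontrivial element of $W$. By the remark, this excludes only $O(q^{r-1})$ elements. Also $|T_\sigma|\sim q^r$ and $X_\sigma=T_\sigma S$. If $T$ has type $C$, then $N_{X_\sigma}(T)/T_\sigma$ has order $|W|/|C|$ and acts freely on the generic elements of $T_\sigma$. So the number of generic classes of $N$ of type $C$ is
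\[
 (1+o(1))\frac{|C|}{|W|}\cdot\frac{q^r}{|X_\sigma:N|}.
\]
Since $k(X_\sigma)=q^r+O(q^{r-1})$ by \cite[Theorem~1.1]{FG12}, all but $o(q^r)$ classes of $X_\sigma$, and hence of $N$, are generic.

Let $x\in H_0$ be generic. Then $x^e$ lies in a $\sigma$-stable maximal torus of $Y^\circ$. Suppose that $Y^\circ$ has rank less than $r$. Up to conjugacy there are then $O(q^{r-1})$ choices for $x^e$, and each gives at most $e^r$ choices for $x$. So the $G$-conjugates of $H_0$ meet only $o(q^r)$ classes of $N$.

Otherwise $T_x\le Y^\circ$. The root system $\Psi$ of $Y^\circ/R_u(Y^\circ)$ is a proper subsystem. The $\sigma$-stable maximal tori of $Y^\circ$ are conjugate in $Y^\circ$, so their types all meet one coset $W_\Psi\gamma$, where $\gamma\in W\sigma$ stabilizes $\Psi$. Every automorphism of $S$ extends to a bijective endomorphism of $X$ commuting with $\sigma$, so it changes types only by $\widehat W$-conjugation. Lemma~\ref{l:weyl} completes the proof.
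\end{proof}

\section{Classical groups of large rank}\label{s:large}

We return to the notation of Section~\ref{s:prelim}.

\subsection{Class $\mathcal C_1$}

\begin{theorem}\label{t:C1}
Suppose that one of the following holds:
\begin{itemize}
\item $H\cap N_0$ fixes a proper nonzero subspace of bounded dimension or codimension;
\item $q$ is even, $S=\Sp_{2n}(q)$ and $H\cap S\le\Or^\pm_{2n}(q)$.
\end{itemize}
Exclude the case in which $G=\PSp_{2n}(3)$ and $H$ fixes a $1$-space. Then $\dcc(G,\Omega)\ge0.0528-o(1)$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{p:lower} throughout, and omit the term $o(1)$. We also write $T_k$ and $T'_k$ for the corresponding functions of the sequence of an element $g$, and $f$ for its characteristic polynomial. The subgroups $\Or^\pm_{2n}(q)$ are treated in Case~5.

In the presence of a form, let $\Lambda$ be a nonzero subspace of least dimension $\ell$ fixed by $H\cap N_0$. Then $\ell$ is bounded. By minimality $\Lambda$ is totally singular, nondegenerate, or a nonsingular $1$-space in an orthogonal space with $q$ even. An element of $\Gamma$ with a fixed point on $\Omega$ fixes an image of $\Lambda$ under $G$. This image has the same dimension and kind as $\Lambda$. If $\Lambda$ is a nondegenerate orthogonal space, the image is isometric to $\Lambda$, except possibly when $\ell$ is odd and $\dim V$ is even.

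\textbf{Case 1:} linear and unitary groups. In the linear case there is a bounded $k\ge1$ such that $f$ has a divisor of degree $k$ whenever $g$ has a fixed point. In the unitary case the same holds with a divisor in $\M$, where $k=\ell$ if $\Lambda$ is nondegenerate and $k=2\ell$ otherwise. So $g$ is a derangement if $T_k<k$. Corollary~\ref{c:pk} gives at least $0.06$, except for nondegenerate $1$-spaces of $\GU_n(2)$. There we use the event $T_1'=0$, which has probability $1/8$.

\medskip
From now on $V$ is symplectic or orthogonal. Put $k=\ell$ if $\Lambda$ is totally singular, and $k=\lfloor\ell/2\rfloor$ otherwise. If $g$ fixes a totally singular $k$-space, then $hh^*\mid f$ for some $h$ of degree $k$. If $g$ fixes a nondegenerate $\ell$-space, this space is the sum of an orthogonal summand of $V_0$ and one of $V_1$, and the latter has dimension at most $2T_k'$. So each of the following conditions implies that $g$ is a derangement.
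\begin{itemize}
\item[(A)] $|u|+T_k<k$.
\item[(B)] $\Lambda$ is nondegenerate and $\dim u+2T'_k<\ell$.
\item[(C)] $\Lambda$ is nondegenerate, $T_k'=0$, and no $g$-invariant subspace of $V_0$ is an image of $\Lambda$.
\end{itemize}
Let $b_j$ be the mass of $\{u:|u|=j\}$. By \eqref{e:small}, condition (A) gives the bound
\begin{equation}\label{e:conv}
 \frac1K\sum_jb_j\Prob(T_k<k-j)=\frac{\Pi_k}K\sum_{m<k}a_m,\qquad a_m=\sum_jb_jg_{m-j}.
\end{equation}
The same computation applies to (B), with $\Pi'_k$ in place of $\Pi_k$. By partial summation, we may replace $(b_j/K)$ by any nonnegative sequence with smaller partial sums.

\textbf{Case 2:} $q\ge4$. If $k\ge1$, use (A) with $|u|=0$. By Corollary~\ref{c:pk} and \eqref{e:K} we get at least
\[
 \min\{0.216/3.2,\ 0.42/7.8,\ 0.36/6.1\}>0.053.
\]
If $k=0$ then $\Lambda$ is a nonsingular $1$-space. Take $u=0$ if $\dim V$ is even. Otherwise let $V_0$ be a $1$-space not isometric to $\Lambda$. This gives at least $1/K$.

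\textbf{Case 3:} $q=3$. Here $(N_1,N_2,N_3)=(1,3,8)$ and $(g_0,g_1,g_2)=(1,\frac13,\frac59)$, while $g_m\ge\frac49$ for $m\ge2$. Also $\Pi_3>0.275$, $\Pi_1'=\frac23$ and $\Pi'_2=\frac23(\frac89)^4>0.416$. The series in Section~\ref{s:prelim} give the following masses.
\[
\begin{array}{c|cccc}
&\Sp_{2n}&\SO_{2n+1}&\Or^\pm_{2n},\ \Gamma\not\le\SO&\Or^\pm_{2n},\ \Gamma\le\SO\\\hline
b_0,b_1,b_2&1,\frac43,\frac53&2,\frac83,\frac{32}9&1,2,\frac{22}9&1,\frac43,\frac{14}9
\end{array}
\]
In every column we may replace $(b_j)$ and $K$ by $(1,2,2,0,\dots)$ and $30$. Then $(a_0,a_1,a_2)=(1,\frac73,\frac{29}9)$, and $a_m\ge\frac{20}9$ for $m\ge3$. So $\sum_{m<k}a_m\ge59k/27$ for $k\ge3$. By Lemma~\ref{l:mono}, the bound \eqref{e:conv} is then at least $59\Pi_3/270>0.06$. It remains to treat $k\le2$.

\emph{Totally singular, $\ell=2$.} It suffices that $|u|\le1$, $(X^2+1)^2\nmid f$ and $X^2+X+2\nmid f$. This gives $\frac1{10}\cdot\frac43P(\frac13)^{-1}P(\frac19)^{-1}>0.065$.

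\emph{Totally singular, $\ell=1$.} The only possible eigenvalues in $\F_3$ are $\pm1$. In the symplectic case $N\ne N_0$ by hypothesis, and $u=0$ gives $1/15.7$. In odd dimension, $|u|=0$ gives $2/25.2$. For $\Or^\pm_{2n}$, let each of the two generalized eigenspaces be zero or an anisotropic plane. This has mass $\frac{16}9$ and gives more than $0.06$.

\emph{Nondegenerate, symplectic.} For $\ell=2$ use (C), with $u$ having no Jordan block of size $1$ or $2$. The sum of $t^{|u|}$ over these $u$ is $\big(U(1-t)^2/(1+t)\big)^2=U^2/9>2.12$. As $w\ge\frac12$ and $w(0)=1$, their mass exceeds $1.56$. We get $\frac23\cdot1.56/19.2>0.054$. For $\ell=4$, condition (B) gives $\frac83\Pi_2'/19.2>0.057$.

\emph{Nondegenerate, $\SO_{2n+1}$.} For $\ell=1$ use (C), with $u$ either a $1$-space not isometric to $\Lambda$ or a single Jordan block of size $3$. This gives $\frac53/25.2>0.066$. For $\ell=2,3$, condition (B) gives $2\Pi_1'/25.2>0.0529$. For $\ell=4,5$ it gives $\frac{16}3\Pi_2'/25.2>0.088$.

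\emph{Nondegenerate, $\Or^\pm_{2n}$.}
\begin{itemize}
\item For $\ell=1$ use (C), with $u$ stable and having no Jordan block of size $1$. The mass is $\big(R_*(1-t)/(1+t)\big)^2>6.15/4$, and $6.15/(4\cdot29.1)>0.0528$.
\item For $\ell=2$ use (C), with the following $u$: zero; $\pm1$ on a plane not isometric to $\Lambda$; and $\pm$ a unipotent element of Jordan type $(2,2)$ or $(3,1)$. The mass is $1+\frac23+\frac23$, and $\frac73\Pi_1'/29.1>0.053$.
\item For $\ell=3$ and $\ell=5$, condition (B) gives $\frac{10}3\Pi_1'/30>0.07$ and $\frac{59}9\Pi_2'/30>0.09$.
\item For $\ell=4$, condition (B) gives $\frac{10}3\Pi_2'/30$. Add (C), with $V_0$ a $4$-space not isometric to $\Lambda$. On $V_0$ take $\pm1$, the two classes of involutions with $2$-dimensional eigenspaces, and the four classes $\pm(3,1)$ of weight $\frac12$. These have mass $\frac23$, so the total is $4\Pi_2'/30>0.055$.
\end{itemize}

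\textbf{Case 4:} $q=2$. Here $(N_1,\dots,N_4)=(1,1,2,3)$ and $(g_0,\dots,g_3)=(1,\frac12,\frac34,\frac34)$, while $g_m\ge\frac12$ for all $m$. Also $\Pi_4>0.119$, $\Pi_1'=\frac12$, $\Pi_2'=\frac9{32}$ and $\Pi'_3>0.188$. The masses are as follows.
\[
\begin{array}{c|ccc}
\Gamma&\Sp_{2n}&\Or^\pm_{2n}&\Omega^\pm_{2n}\\\hline
b_0,\dots,b_3&1,1,\frac32,\frac32&1,2,\frac94,\frac52&2,1,\frac32,\frac54
\end{array}
\]
In every column we may replace $(b_j)$ and $K$ by $(1,2,\frac94,\frac52,0,\dots)$ and $26$. Then $(a_0,\dots,a_3)=(1,\frac52,4,\frac{47}8)$, and $a_m\ge\frac{31}8$ for $m\ge4$. So $\sum_{m<k}a_m\ge107k/32$ for $k\ge4$, and \eqref{e:conv} is at least $107\Pi_4/208>0.06$. It remains to treat $k\le3$.

\emph{Totally singular.}
\begin{itemize}
\item For $\ell=3$ it suffices that $|u|\le2$, $(X^2+X+1)^2\nmid f$ and $X^3+X+1\nmid f$. This gives $\frac{21}{104}\cdot\frac32P(\frac12)^{-1}P(\frac18)^{-1}>0.07$.
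\item For $\ell=2$ it suffices that $V_0$ has no totally singular $2$-space and $(X^2+X+1)^2\nmid f$. Take all $u$ with $|u|\le1$. For $\Or^\pm_{2n}$ take also the four unipotent classes of $\Or_4^-(2)\cong S_5$. The mass divided by $K$ is at least $2/15.2$, and $\frac2{15.2}\cdot\frac32P(\frac12)^{-1}>0.056$.
\item For $\ell=1$ take $u=0$, and for $\Or^\pm_{2n}$ also the two unipotent classes of $\Or_2^-(2)$. This gives at least $1/15.2$.
\end{itemize}

Call $u$ \emph{long} if it is a single Jordan block of size at least $4$. Each group $\Or^\pm_{2j}(2)$ with $j\ge2$ has such a class \cite[\S2]{FST}. Let $Q$ be a quadratic form invariant under a long $u$, with polar form $B$. A fixed vector has the form $v=(g-1)x$ with $x\in\operatorname{im}(g-1)$, so $Q(v)=B(gx,x)=B(v,x)=0$. Any other invariant quadratic form polarizing to $B$ is $Q+B(v,\cdot)^2$ with $v$ fixed, and its Arf invariant differs from that of $Q$ by $Q(v)=0$.

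So a long $u$ fixes only singular vectors, and preserves quadratic forms of only one sign. In particular the two orthogonal classes stay distinct in $\Sp_{2j}(2)$. Hence, for $\Gamma=\Sp_{2n}$ or $\Or^\pm_{2n}$, the long parts have mass at least $1$, and those of dimension at least $6$ have mass at least $\frac12$.

\emph{Nonsingular $1$-spaces.} Take $u$ zero or long. This gives at least $2/25.6$.

\emph{Nondegenerate.}
\begin{itemize}
\item For $\ell=6$, condition (B) gives $\frac{15}2\Pi_3'/26>0.054$.
\item For $\ell=2$ use (C) with $u$ zero or long. For $\Or^\pm_{2n}$ add the two unipotent classes on a plane not isometric to $\Lambda$. We get at least $\frac12\min\{2/15.2,\ 3/25.6\}>0.058$.
\item For $\ell=4$ and $\Omega^\pm_{2n}$, condition (B) gives $4\Pi_2'/15=0.075$. For the other two groups, add to (B) the event that $u$ is long, $\dim u\ge6$ and $T'_2\le1$. This event also rules out an invariant nondegenerate $4$-space. For $\Sp_{2n}$ we get $(\frac52+\frac34)\Pi_2'/15.2>0.06$. For $\Or^\pm_{2n}$ add also (C), with $V_0$ a $4$-space not isometric to $\Lambda$, which carries at least four unipotent classes. We get $(\frac72+\frac34+1)\Pi_2'/25.6>0.057$.
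\end{itemize}

\textbf{Case 5:} $H\cap S\le\Or^\varepsilon_{2n}(q)<S=\Sp_{2n}(q)$. Take $u=0$, and for $q=2$ also the long $u$ above. On $V_1$ there is a unique invariant quadratic form polarizing to the symplectic form, and its sign is given by $\chi(\bF)$. So $g$ preserves quadratic forms of only one sign, and for one of the two values of $\chi(\bF)$ this sign is $-\varepsilon$. We get at least $1/6.4$ if $q\ge4$, and at least $1/15.2$ if $q=2$.
\end{proof}

\subsection{The other classes}

Put $L=(H\cap N)S$ in the linear and unitary cases, and $L=S$ otherwise. In the former cases $L/S$ lies in a cyclic normal subgroup of $\operatorname{Out}(S)$. So $L$ is always normal in $G$. Choose a maximal subgroup $M$ of $L$ containing $H\cap L$. Then $S\not\le M$.

\begin{theorem}\label{t:other}
Consider a sequence with $n\to\infty$ in which $(L,M)$ is never $(\Sp_{2n}(q),\Or^\pm_{2n}(q))$. Suppose that $M$ is irreducible, or is the stabilizer of a subspace whose dimension and codimension tend to infinity. Then $\dcc(G,\Omega)\ge1/8-o(1)$.
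\end{theorem}

\begin{proof}
Let $\widetilde L\le I$ be the preimage of $L$ in the linear and unitary cases, and the derived group $I'$ otherwise. Let $\widetilde M\le\widetilde L$ be the preimage of $M$. We use two facts from \cite[Theorems~4.4, 4.7, 4.8 and Remark~4.6]{EG}.
\begin{itemize}
\item If $M$ is a subspace stabilizer as above, or lies in Aschbacher's class $\mathcal C_2$ or $\mathcal C_3$, then $\widetilde M$ meets a proportion $o(1)$ of the semisimple classes of $\widetilde L$.
\item In the remaining cases $\widetilde M$ meets a proportion $O(q^{-n/3})$ of the classes of $\widetilde L$.
\end{itemize}
In the first case the $\Aut(S)$-conjugates of $M$ form at most two classes under similarities \cite[Proposition~4.0.2]{KL}. In the second case they form at most $q^{O(1)}$ classes under $L$. Also $k(\widetilde L)\ll\nu$.

The semisimple part of an element is a power of it and has the same characteristic polynomial. So, in both cases, the elements of $\widetilde L$ with a fixed point have only $o(\nu)$ characteristic polynomials. By Lemma~\ref{l:transfer} they fill $o(\nu)$ $I$-classes. Discarding special elements as in Lemma~\ref{l:GN}, we see that only $o(\nu/|Z|)=o(k(N))$ of the $N$-classes in $L$ have fixed points.

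In the linear and unitary cases every element of $N\smallsetminus L$ is a derangement, so $D\sim k(N)$. Otherwise $|N:S|\le8$, and the number of $N$-classes in $S$ is $|N|^{-1}\sum_{x\in N}|C_S(x)|\ge k(N)/8$. Now apply Lemma~\ref{l:GN}.
\end{proof}

\subsection{The extremal family}

\begin{proof}[Proof of Theorem~\ref{t:gap}(1)]
An element of $\Sp_{2n}(3)$ fixes no $1$-space exactly when $u=0$. Let $d_n$ be the number of such classes, and let $k_n=k(\Sp_{2n}(3))$. Then
\[
 \sum_nd_nz^n=\Delta(z):=\prod_{i\ge1}\frac{(1-z^i)^2}{1-3z^i},\qquad \sum_nk_nz^n=U(z)^2\Delta(z).
\]
Let $d_n^-$ and $k_n^-$ count those among these classes that are fixed by $g\mapsto-g$. This map exchanges the two halves of $u$ and replaces each $F_i(X)$ by $\pm F_i(-X)$. The fixed elements of $\M$ are the polynomials $X^jE(X^2)$ with $j\in\{0,1\}$ and $E(1)\ne0$. So
\[
 \sum_nd^-_nz^n=\Delta^-(z):=\prod_{i\ge1}\frac{(1+z^i)(1-z^{2i})}{1-3z^{2i}},\qquad \sum_nk^-_nz^n=U(z^2)\Delta^-(z).
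\]
We have $\dcc(\PSp_{2n}(3),\Omega_n)=(d_n+d_n^-)/(k_n+k_n^-)$. The dominant singularity of $\Delta$ is a simple pole at $1/3$, and $k_n^-=O(3^{n/2})$. So this ratio tends to $U(1/3)^{-2}=c$.

For the strict inequality, put $s=3^{-1/2}$ and write
\[
 \Delta(z)\big(1-cU(z)^2\big)=\frac{h(z)}{1-3z^2}.
\]
The pole at $1/3$ cancels, so $h$ is holomorphic for $|z|<3^{-1/3}$. At $z=\pm s$ we have $3z^i=z^{i-2}$, and hence
\[
 h(\pm s)=\frac{1-cU(\pm s)^2}{(1\mp3s)P(\pm s)},\qquad h(s)=44.8\ldots,\quad h(-s)=0.42\ldots.
\]
Therefore $d_n-ck_n=\frac12\big(h(s)+(-1)^nh(-s)+o(1)\big)3^{n/2}\ge20\cdot3^{n/2}$ for large $n$.

Next, $\Delta^-(z)(1-cU(z^2))$ differs from $(1-cU(\frac13))\Delta^-(z)$ by a function holomorphic for $|z|<3^{-1/4}$. Since $cU(\frac13)<1$, this gives $d_n^--ck_n^-\ge-o(3^{n/2})$. Adding the two estimates completes the proof.
\end{proof}

\subsection{Finishing the proof}

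\begin{proof}[Proof of Theorem~\ref{t:gap}(2)]
Suppose that there is a sequence of counterexamples with $|G|\to\infty$. By Proposition~\ref{p:bounded} we may assume that $S$ is classical and $n\to\infty$. Choose $M$ as above. By Theorem~\ref{t:other}, after passing to a subsequence, either $(L,M)=(\Sp_{2n}(q),\Or^\pm_{2n}(q))$ or $M$ fixes a proper nonzero subspace of bounded dimension or codimension.

In the latter case $H\cap N_0$ also fixes such a subspace. For linear and unitary groups this holds because $H\cap N_0\le M$. For the other groups we may assume that the dimension is bounded, by taking the perpendicular space. As $|H\cap N_0:H\cap S|\le4$, we can then take the sum of at most four translates.

In all cases Theorem~\ref{t:C1} gives $\dcc(G,\Omega)\ge0.0528-o(1)$. This is a contradiction, since $0.0528>1/19$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $G=\PSp_{2n}(3)$ and $H$ fixes a $1$-space, then $\dcc(G,G/H)\ge\dcc(G,\Omega_n)$. So both assertions follow from Theorem~\ref{t:gap}.
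\end{proof}

\end{document}
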